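\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\newcommand{\ffs}{\mathcal{F}}
\newcommand{\ggs}{\mathcal{G}}
\newcommand{\fgs}{\mathcal{F\!G}}
\newcommand{\us}{\mathcal{U}}
\newcommand{\vs}{\mathcal{V}}
\newcommand{\FE}{F_{\mathrm{exp}}}
\newcommand{\GE}{G_{\mathrm{exp}}}
\newcommand{\HG}{H_{\mathrm{grd}}}
\newcommand{\fun}[1]{\mathit{Fun}(#1)}
\newcommand{\pred}[1]{\mathit{Pred}^{\pm}(#1)}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\fg}{\mathsf{g}}
\newcommand{\fp}{\mathsf{p}}

\title{Interpolant Lifting by Changing One Function Value}
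\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Interpolant lifting turns a ground interpolant into a first-order
  Craig-Lyndon interpolant by replacing terms with quantified variables. Its
  correctness is the main theorem of Wernhard's \emph{Craig Interpolation with
  Clausal First-Order Tableaux}. We give a short and self-contained proof of
  that theorem. It rests on one observation: in a model where different ground
  terms have different values, a ground term can be given any value by changing
  its outermost function at a single point, and ground terms that do not
  contain it keep their values. The proof uses no calculus and no auxiliary
  substitutions. The same observation yields a variant of lifting that is
  correct with built-in equality.
\end{abstract}

\section{Introduction}
\label{sec-intro}

If a first-order sentence $F$ entails a sentence $G$, then the entailment
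passes through a sentence $H$ that uses only symbols common to $F$ and $G$.
This is Craig's interpolation theorem \cite{craig}. Lyndon \cite{lyndon} showed
that the polarities of predicates can be respected as well, and a sentence $H$
that does so is known as a \emph{Craig-Lyndon interpolant}. We are concerned
with the correctness of a common way to compute such interpolants.

\subsection{Interpolation in Two Stages}

In the approach that goes back to Huang \cite{huang}, a first stage extracts
from a proof a quantifier-free formula whose predicates are as required, but
which may still contain function symbols that are not shared. The second stage,
\emph{lifting}, removes these. A term that starts with a symbol from the side
of $F$ becomes an existential variable, a term that starts with a symbol from
the side of $G$ becomes a universal variable, and the quantifier for a term is
placed after those for its subterms.

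Wernhard \cite{wernhard} developed the approach for clausal tableaux. His
\emph{interpolant lifting theorem} states that the second stage is correct
under conditions that mention no calculus. His proof relates several
generalizations of a ground formula by a system of substitutions and inverse
substitutions. Earlier proofs of related statements \cite{huang,baaz-leitsch}
work on formal derivations.

\subsection{Lifting as Generalization upon Terms}

For constants, lifting is justified by a familiar rule: if $A \models K(c)$ and
the constant $c$ occurs neither in $A$ nor in $K(x)$, then
$A \models \forall x\, K(x)$. Indeed, in a model of $A$ we can let $c$ denote
any element we like.

For a compound term $g(s)$ we would like to argue in the same way, by changing
the function $g$ at the value of $s$. The only obstacle is that another term
$g(r)$ is affected too if $r$ happens to have the same value as $s$. But
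without equality, a satisfiable sentence has a model in which no two ground
terms have the same value. So the argument for constants does carry over, and
the lifting theorem follows by applying it once for each quantifier.

\subsection{Contributions and Structure of the Paper}

The paper contributes:
\begin{enumerate}
\item A proof of the interpolant lifting theorem, at the full strength stated
  in \cite{wernhard}, directly from the definition of truth in an
  interpretation.
\item As a by-product, a guarded form of lifting for logic with equality that
  does not depend on how the ground formula was obtained.
\end{enumerate}
Notation is fixed in Sect.~\ref{sec-notation}. The theorem is stated in
Sect.~\ref{sec-statement} and proven in Sect.~\ref{sec-proof}.
Section~\ref{sec-related} compares the proof with earlier ones, says which of
its ingredients are known, and treats equality. Section~\ref{sec-conclusion}
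concludes.

\section{Notation and Terminology}
\label{sec-notation}

\paragraph{Formulas and Terms.}
Except in Sect.~\ref{sec-equality}, we work in first-order logic without
equality, with the truth values $\top$ and $\bot$. Constants are function
symbols of arity $0$. A term or quantifier-free formula is \emph{ground} if it
has no variables. Each term counts as a subterm of itself, and $s \lhd t$ says
that $s$ is a subterm of $t$ other than $t$. For a set $\mathcal{S}$ of function
symbols, an \emph{$\mathcal{S}$-term} is a term with outermost symbol in
$\mathcal{S}$. If the free variables of a formula $K$ are among
$v_1,\ldots,v_k$, then $K(t_1,\ldots,t_k)$ is the result of substituting each
$t_i$ for the free occurrences of $v_i$.

\paragraph{Interpretations.}
An interpretation $I$ has a nonempty domain and interprets all function and
predicate symbols. The value of a ground term $t$ is written $t^I$. We use two
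basic facts without further mention. First, the truth of a formula does not
depend on symbols that do not occur in it. Second, for ground terms
$t_1,\ldots,t_k$, the sentence $K(t_1,\ldots,t_k)$ is true in $I$ if and only
if $K$ is true in $I$ of the elements $t_1^I,\ldots,t_k^I$. For a sentence $A$,
the second-order sentence $\exists \mathcal{S}\, A$ (respectively
$\forall \mathcal{S}\, A$) is true in $I$ if $A$ is true after some
(respectively every) reinterpretation of the function symbols in $\mathcal{S}$.

\paragraph{Vocabulary and Interpolants.}
$\fun{E}$ is the set of function symbols in $E$. $\pred{F}$ is the set of pairs
of a predicate and a polarity with which it occurs in $F$, positive under an
even and negative under an odd number of negations. A \emph{Craig-Lyndon
interpolant} of sentences $F$ and $G$ is a sentence $H$ with
\[
  F \models H \models G, \quad
  \pred{H} \subseteq \pred{F} \cap \pred{G}, \quad
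  \fun{H} \subseteq \fun{F} \cap \fun{G}.
\]

\section{Lifting Bases and Statement of the Theorem}
\label{sec-statement}

The hypotheses of the theorem are collected in the following notion from
\cite[Sect.~7]{wernhard}.

\begin{defn}[Lifting Base]
  \label{def-base}
  Let $F, G$ be sentences, $\ffs, \ggs$ disjoint sets of function symbols,
  $\HG$ a ground formula, $\FE, \GE$ quantifier-free formulas whose sets of
  variables are $\us$ and $\vs$, respectively, and $\eta$ a substitution by
  ground terms. Then $\langle F, G, \ffs, \ggs, \HG, \FE, \GE, \eta\rangle$ is
  a \emph{lifting base} if:
  \begin{enumerate}
  \item[(i)] $F \models \exists \ffs\, \forall \us\, \FE$ \ and \
    $\forall \ggs\, \exists \vs\, \GE \models G$.
  \item[(ii)] $\pred{\FE} \subseteq \pred{F}$ \ and \
    $\pred{\GE} \subseteq \pred{G}$.
  \item[(iii)] $\fun{\FE} \subseteq (\fun{F} \cap \fun{G}) \cup \ffs$ \ and \
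    $\fun{\GE} \subseteq (\fun{F} \cap \fun{G}) \cup \ggs$.
  \item[(iv)] $\fun{F} \cap \ggs = \emptyset$ \ and \
    $\fun{G} \cap \ffs = \emptyset$.
  \item[(v)] The domain of $\eta$ is $\us \cup \vs$.
  \item[(vi)] All function symbols in the range of $\eta$ belong to
    $\fun{\FE} \cup \fun{\GE} \cup \{c_0\}$, for a constant
    $c_0 \in \ffs \cup \ggs$.
  \item[(vii)] $\HG$ is a Craig-Lyndon interpolant of $\FE\eta$ and $\GE\eta$.
  \end{enumerate}
\end{defn}

In the intended application, $\FE$, $\GE$ and $\eta$ come from Skolemization
and Herbrand's theorem, and $\ffs$ and $\ggs$ hold the Skolem functions and the
other unshared functions of the two sides. We will not need this. The next
definition describes the formula conversion.

\begin{defn}[Lifting of a Ground Formula]
  \label{def-lifting}
  Let $\HG$ be a ground formula, let $\ffs, \ggs$ be disjoint sets of function
  symbols, and let $\fgs = \ffs \cup \ggs$. An occurrence of an $\fgs$-term is
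  \emph{maximal} if it does not lie inside another $\fgs$-term. List the
  $\fgs$-terms with a maximal occurrence in $\HG$ without repetition as
  $t_1,\ldots,t_n$, in any order such that $t_i \lhd t_j$ implies $i < j$. Let
  $v_1,\ldots,v_n$ be distinct fresh variables, and obtain $M$ from $\HG$ by
  replacing the maximal occurrences of each $t_i$ with $v_i$.\footnote{In
    \cite{wernhard}, $M$ is written $\HG\langle\sigma^{-1}\rangle$, where
    $\sigma$ maps $v_i$ to $t_i$. That operation replaces the occurrences of
    the $t_i$ that lie inside no other $t_j$. These are exactly the maximal
    occurrences, because a non-maximal occurrence lies inside a maximal one.}
  Let $Q_i$ be $\exists$ if $t_i$ is an $\ffs$-term and $\forall$ if $t_i$ is a
  $\ggs$-term. The sentence
  \[ Q_1 v_1 \ldots Q_n v_n\, M \]
  is called a \emph{lifting} of $\HG$ with respect to $\ffs$ and $\ggs$.
\end{defn}

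Three properties are immediate from the definition:
\begin{enumerate}
\item[(L1)] $M(t_1,\ldots,t_n) = \HG$.
\item[(L2)] No member of $\fgs$ occurs in $M$.
\item[(L3)] If $j < k$, then $t_k$ is not a subterm of $t_j$.
\end{enumerate}

\begin{thm}[Interpolant Lifting {\cite[Sect.~7]{wernhard}}]
  \label{thm-lifting}
  If $\langle F, G, \ffs, \ggs, \HG, \FE, \GE, \eta\rangle$ is a lifting base,
  then every lifting of $\HG$ with respect to $\ffs$ and $\ggs$ is a
  Craig-Lyndon interpolant of $F$ and $G$.
\end{thm}

\begin{examp}[Lifting Nested Terms]
  \label{ex-nested}
  Let $\ffs = \{\ff\}$, $\ggs = \{\fa,\fg\}$,
  \[
    F = \forall u\, \fp(u,\ff(u)) \quad\text{and}\quad
    G = \exists x \exists y\, (\fp(\fg(\fa),x) \land \fp(\fg(x),y)).
  \]
  Put $t_1 = \fg(\fa)$, $t_2 = \ff(t_1)$, $t_3 = \fg(t_2)$ and
  $t_4 = \ff(t_3)$. A lifting base is obtained with
  $\FE = \fp(u_1,\ff(u_1)) \land \fp(u_2,\ff(u_2))$, the matrix of $G$ as
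  $\GE$, the substitution $\eta$ that maps $u_1, x, u_2, y$ to
  $t_1,t_2,t_3,t_4$, and
  $\HG = \FE\eta = \GE\eta = \fp(t_1,t_2) \land \fp(t_3,t_4)$. The lifting is
  \[
    \forall v_1 \exists v_2 \forall v_3 \exists v_4\,
    (\fp(v_1,v_2) \land \fp(v_3,v_4)).
  \]
\end{examp}

\section{Proof of the Lifting Theorem}
\label{sec-proof}

We begin with a standard fact, which is the only place where the absence of
equality is used. It follows from the existence of Herbrand models for Skolem
forms, but a direct proof is just as quick.

\begin{prop}[Models that Separate Ground Terms]
  \label{prop-separate}
  Every satisfiable sentence has a model in which different ground terms have
  different values.
\end{prop}

\begin{proof}
  Let $I$ be a model with domain $D$ and let $T$ be the set of all terms. On
  $D \times T$, let each function symbol $f$ map $(d_1,r_1),\ldots,(d_m,r_m)$
  to $(f^I(d_1,\ldots,d_m),\, f(r_1,\ldots,r_m))$, and evaluate predicates as
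  in $I$ on the first components. By induction on terms and formulas, a formula
  is true of given pairs if and only if it is true in $I$ of their first
  components; for quantifiers, note that every element of $D$ is a first
  component. So we again have a model, and in it a ground term $r$ has the
  value $(r^I,r)$.
\end{proof}

The following lemma is the core of the proof.

\begin{lem}[Generalization upon a Term]
  \label{lem-gen}
  Let $A$ be a sentence, $K$ a formula with free variables among
  $v_1,\ldots,v_k$, and $t_1,\ldots,t_k$ ground terms. Assume that the
  outermost symbol of $t_k$ occurs neither in $A$ nor in $K$, and that $t_k$ is
  not a subterm of any of $t_1,\ldots,t_{k-1}$. Then
  \[
    A \models K(t_1,\ldots,t_k) \quad\text{implies}\quad
    A \models \forall v_k\, K(t_1,\ldots,t_{k-1},v_k).
  \]
\end{lem}

\begin{proof}
  Let $t_k = g(s_1,\ldots,s_m)$, where $m \geq 0$, and suppose that the second
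  entailment fails. By Proposition~\ref{prop-separate}, the sentence
  $A \land \lnot \forall v_k\, K(t_1,\ldots,t_{k-1},v_k)$ has a model $I$ in
  which different ground terms have different values. Pick an element $d$ such
  that $K$ is false in $I$ of $t_1^I,\ldots,t_{k-1}^I,d$. Let $J$ be like $I$,
  except for the single function value
  \[ g^J(s_1^I,\ldots,s_m^I) = d. \]
  By the choice of $I$, the only ground term that applies $g$ to arguments with
  the values $s_1^I,\ldots,s_m^I$ in $I$ is $t_k$. Hence, by induction on
  terms, $r^J = r^I$ for every ground term $r$ that does not have $t_k$ as a
  subterm. This covers $t_1,\ldots,t_{k-1}$. It also covers $s_1,\ldots,s_m$,
  so $t_k^J = d$. Since $g$ occurs neither in $A$ nor in $K$, it follows that
  $J$ makes $A$ true and $K(t_1,\ldots,t_k)$ false. Thus the first entailment
  fails as well.
\end{proof}

We now introduce the quantifiers of the lifting one at a time, innermost first.

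\begin{lem}[Lifting between Two Sentences]
  \label{lem-between}
  Let $H$ be a lifting of $\HG$ with respect to $\ffs$ and $\ggs$. Let $A$ be a
  sentence without symbols from $\ggs$ and let $B$ be a sentence without
  symbols from $\ffs$. If $A \models \HG \models B$, then
  $A \models H \models B$.
\end{lem}

\begin{proof}
  With the notation of Definition~\ref{def-lifting}, define for
  $k \in \{0,\ldots,n\}$
  \[
    K_k = Q_{k+1} v_{k+1} \ldots Q_n v_n\, M \quad\text{and}\quad
    H_k = K_k(t_1,\ldots,t_k).
  \]
  Then $H_n = \HG$ by (L1), and $H_0 = H$. So it suffices to show for
  $k \geq 1$ that $A \models H_k \models B$ implies
  $A \models H_{k-1} \models B$. Note that
  $H_{k-1} = Q_k v_k\, K_k(t_1,\ldots,t_{k-1},v_k)$. By (L2) and (L3), $K_k$
  and $t_1,\ldots,t_k$ meet the requirements of Lemma~\ref{lem-gen}.
  \begin{itemize}
  \item Case $Q_k = \forall$: Then $H_{k-1} \models H_k \models B$. The
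    outermost symbol of $t_k$ is in $\ggs$, hence not in $A$. So
    Lemma~\ref{lem-gen} turns $A \models H_k$ into $A \models H_{k-1}$.
  \item Case $Q_k = \exists$: Then $A \models H_k \models H_{k-1}$. The
    outermost symbol of $t_k$ is in $\ffs$, hence not in $B$. So
    Lemma~\ref{lem-gen}, applied to $\lnot B$ and $\lnot K_k$, turns
    $\lnot B \models \lnot H_k$ into $\lnot B \models \lnot H_{k-1}$. \qedhere
  \end{itemize}
\end{proof}

What remains is to read off the conditions of Definition~\ref{def-base}.

\begin{proof}[Proof of Theorem~\ref{thm-lifting}]
  Let $H$ be the lifting, and let $A = \forall \us\, \FE$ and
  $B = \exists \vs\, \GE$. By (iii), (iv) and the disjointness of $\ffs$ and
  $\ggs$, there is no symbol from $\ggs$ in $A$ and none from $\ffs$ in $B$. By
  (vii),
  \[ A \models \FE\eta \models \HG \models \GE\eta \models B. \]
  Lemma~\ref{lem-between} gives $A \models H \models B$. Since $H$ has no
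  symbol from $\fgs$, we obtain with (i)
  \[
    F \models \exists \ffs\, A \models H \models \forall \ggs\, B \models G.
  \]
  Neither lifting nor instantiation affects predicates and their polarities, so
  (vii) and (ii) give
  $\pred{H} = \pred{\HG} \subseteq \pred{F} \cap \pred{G}$. Finally, by (vii),
  (vi) and (iii),
  \[
    \fun{H} \subseteq \fun{\HG} \subseteq \fun{\FE\eta} \subseteq
    (\fun{F} \cap \fun{G}) \cup \fgs.
  \]
  As $H$ has no symbol from $\fgs$, this yields
  $\fun{H} \subseteq \fun{F} \cap \fun{G}$.
\end{proof}

\section{Related Work and a Refinement}
\label{sec-related}

\subsection{Earlier Justifications of Lifting}

The construction is due to Huang \cite{huang}, whose justification involves an
induction over a proof by resolution and paramodulation. Mallinger
\cite{mallinger} treats that method in detail. Kov\'acs and Voronkov
\cite{kovacs} apply lifting to formulas extracted from resolution refutations
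without equality. The case where only constants are lifted appears already in
Craig's work \cite{craig} and is used by Bonacina and Johansson
\cite{bonacina}.

Theorem~\ref{thm-lifting} is Wernhard's. His proof \cite[Sect.~9]{wernhard}
first lifts the whole of $\FE\eta$, under a longer prefix that covers all
$\fgs$-terms in $\FE\eta$ and $\HG$, and only then passes to the interpolant.
It uses five auxiliary propositions, four auxiliary substitutions, an indexed
family of further substitutions and, for the second entailment, a dual lifting
base. In Sect.~\ref{sec-proof} none of these is needed, because we never look
inside $A$ and $B$. For the same reason, Lemma~\ref{lem-between} holds for
arbitrary sentences, not only for a universal $A$ and an existential $B$ with
given ground instances.

Closest to our proof in outline are those of Baaz and Leitsch
\cite[Sect.~8.2]{baaz-leitsch} and, for finitely-valued logics, of Baaz and
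Lolic \cite[Sect.~7]{baaz-lolic}. The scheme of Lemma~\ref{lem-between},
removing one maximal term at a time, is theirs. The work in this scheme lies in
showing that the entailment survives when the term is replaced by a variable.
After the first round the formula contains quantifiers, and the outermost
symbol of the term may remain in it, as $\fg$ remains in $t_1$ and $t_2$ when
$t_3$ is removed in Example~\ref{ex-nested}. In \cite{baaz-leitsch} the
replacement is justified on formal derivations, and in \cite{baaz-lolic} it is
taken as a single step of the argument. Here it is proven by changing one
function value, so that no calculus, completeness theorem or transformation of
proofs is required.

Rules that generalize upon a compound term, of the kind expressed by
Lemma~\ref{lem-gen}, were introduced for sequent calculi by \v{S}vejdar
\cite{svejdar}, also with a view to interpolation without equality. According
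to its abstract, that note leaves the interpolation theorem itself unresolved.
We have not been able to compare its proofs with ours and claim no priority for
the lemma. What we offer is the short and complete route to
Theorem~\ref{thm-lifting}.

\subsection{Built-In Equality}
\label{sec-equality}

With equality, Proposition~\ref{prop-separate} fails, and so does
Lemma~\ref{lem-between}. An example from \cite[Sect.~10.1]{wernhard} is
$A = (\fa = \fb)$ and $\HG = B = (\fg(\fa) = \fg(\fb))$ with
$\ffs = \emptyset$ and $\ggs = \{\fg\}$. The lifting
$\forall v_1 \forall v_2\, (v_1 = v_2)$ does not follow from $A$. One remedy is
to take care of equality reasoning when the formula to be lifted is extracted
from a proof \cite{mallinger,wernhard,henkel}. The proof of Lemma~\ref{lem-gen}
suggests another: let $v_k$ range only over those values for which the change
of $g$ does no harm. These are described by the functional consistency
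conditions of Ackermann's reduction \cite{ackermann}.

\begin{defn}[Guarded Lifting]
  Let $t_i$, $v_i$, $Q_i$ be as in Definition~\ref{def-lifting}, except that
  $t_1,\ldots,t_n$ now lists \emph{all} $\fgs$-terms that occur in $\HG$,
  maximally or not. If $E$ is $\HG$ or a term in it, let $\widehat{E}$ be $E$
  with the occurrences of each $t_i$ that are maximal in $E$ replaced by $v_i$.
  For $t_k = g(s_1,\ldots,s_m)$, let $C_k$ be the conjunction of the formulas
  \[
    (\widehat{r_1} = \widehat{s_1} \land \ldots \land
     \widehat{r_m} = \widehat{s_m}) \to v_j = v_k
  \]
  for all $j < k$ such that $t_j$ has the form $g(r_1,\ldots,r_m)$. Define
  \[
    K_n = \widehat{\HG}, \qquad
    K_{k-1} =
    \begin{cases}
      \forall v_k\, (C_k \to K_k) & \text{if } Q_k = \forall,\\
      \exists v_k\, (C_k \land K_k) & \text{if } Q_k = \exists.
    \end{cases}
  \]
  The sentence $K_0$ is called a \emph{guarded lifting} of $\HG$.
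\end{defn}

By the ordering of the $t_i$, the terms $\widehat{r_i}$ and $\widehat{s_i}$ in
$C_k$ contain only variables among $v_1,\ldots,v_{k-1}$. Hence the free
variables of $K_k$ are among $v_1,\ldots,v_k$. No symbol from $\fgs$ occurs in
$K_k$, and the guards add no predicate except equality.

\begin{prop}[Lifting with Equality]
  In first-order logic with equality, Lemma~\ref{lem-between} holds for guarded
  liftings.
\end{prop}

\begin{proof}
  As before, let $H_k = K_k(t_1,\ldots,t_k)$, assume
  $A \models H_k \models B$, and show $A \models H_{k-1} \models B$. Let
  $t_k = g(s_1,\ldots,s_m)$ and consider the case $Q_k = \forall$. The sentence
  $C_k(t_1,\ldots,t_k)$ is valid, so $H_{k-1} \models H_k \models B$.

  Now let $I$ be any model of $A$ and let $d$ be such that $C_k$ is true in $I$
  of $t_1^I,\ldots,t_{k-1}^I,d$. Define $J$ as in the proof of
  Lemma~\ref{lem-gen}. By induction on terms, $r^J = r^I$ for every ground term
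  $r$ whose subterms with outermost symbol $g$ are all among
  $t_1,\ldots,t_{k-1}$. Indeed, if such a subterm $t_j$ applies $g$ to the
  values $s_1^I,\ldots,s_m^I$, then $C_k$ says that $d = t_j^I$. This covers
  $t_1,\ldots,t_{k-1}$ and $s_1,\ldots,s_m$, so $t_k^J = d$. Since $J$
  satisfies $A$, it satisfies $H_k$. Hence $K_k$ is true of
  $t_1^I,\ldots,t_{k-1}^I,d$ in $J$, and therefore in $I$. This shows
  $A \models H_{k-1}$.

  If $Q_k = \exists$, then $\lnot K_{k-1}$ is equivalent to
  $\forall v_k\, (C_k \to \lnot K_k)$, and the same argument applies to
  $\lnot B \models \lnot H_k \models \lnot A$.
\end{proof}

For the example above the guarded lifting is, after dropping the empty
guard $C_1$,
\[
  \forall v_1 \forall v_2\, ((\fa = \fb \to v_1 = v_2) \to v_1 = v_2),
\]
which follows from $\fa = \fb$ and entails $\fg(\fa) = \fg(\fb)$.

\section{Conclusion}
\label{sec-conclusion}

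We have proven the interpolant lifting theorem with the argument that justifies
generalization upon a constant, carried out in a model that separates ground
terms. Each hypothesis has a single role in that argument. The kind of a
quantifier records the side on which the outermost function of the term may be
changed. The order of the prefix ensures that the term does not occur in those
still to be lifted. The absence of equality ensures that the change reaches no
other term by coincidence, and with equality guards can ensure the same.

\end{document}
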